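\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\PMod}{\mathrm{PMod}}

\begin{document}

\title{Bridge Surfaces of Every Distance in Every 3-Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a genus $g$ Heegaard surface $\Sigma$ of a closed orientable 3-manifold $M$ and integers $b\geq c\geq 1$ and $n\geq 0$, with $b\geq 3$ if $g=0$, we construct a $c$-component link in $M$ that is $b$-bridge with respect to $\Sigma$ and has distance exactly $n$. There are two exceptions, in which no such link exists: $(g,c,n)=(0,1,0)$, and $(g,b,n)=(1,1,1)$ with $M\not\cong S^1\times S^2$. For $n\geq 2$ the link can be obtained from any given link in bridge position by re-embedding a single bridge, and its distance is realized by a unique geodesic. We determine when this uniqueness is possible for $n=1$, and we extend the construction for $n\geq 2$ to tangles in manifolds with boundary.
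\end{abstract}

\maketitle

\section{Introduction}

The distance of a bridge surface, modeled on Hempel's distance for Heegaard splittings \cite{He}, governs much of the topology of a link exterior. Bachman and Schleimer \cite{BS} bound it in terms of any essential surface in the exterior of a knot, and Tomova \cite{To} bounds it in terms of a second bridge surface. It is therefore natural to ask which values it takes. In \cite{BTY}, Blair, Tomova and Yoshizawa showed that, given $b$, $c$, $g$ and $n$, \emph{some} manifold contains a $c$-component link with a genus $g$, $b$-bridge surface of distance \emph{at least} $n$.

Their theorem has been improved in two separate directions. Ichihara and Saito \cite{IS} prescribe the manifold and the Heegaard surface, but obtain only a lower bound on the distance. Ido, Jang and Kobayashi \cite{IJK} prescribe the distance exactly, and even make the surface \emph{strongly keen}, meaning that only one geodesic realizes the distance, but they do not prescribe the manifold. The results we know of that control both concern special surfaces. Johnson and Moriah \cite{JM} compute the distance of the bridge spheres of highly twisted plats in $S^3$, Pongtanapaisan and Rodman \cite{PR} construct keen bridge spheres of distance one, and Saito \cite{Sa} studies genus one, 1-bridge surfaces of small distance.

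We prescribe all of these data at once. Let $\Sigma$ be any genus $g$ Heegaard surface of any closed orientable 3-manifold $M$, and let $1\leq c\leq b$, with $b\geq 3$ if $g=0$. We show that every $n\geq 0$ is the distance of a $c$-component link that is $b$-bridge with respect to $\Sigma$, with exactly two exceptions (Theorem \ref{thm:all}). A bridge sphere of a knot cannot have distance $0$, and, as Saito showed, a genus one, 1-bridge surface has distance $1$ only in $S^1\times S^2$.

For $n\geq 2$ much more is true. \emph{Any} link in bridge position can be given a strongly keen bridge surface of distance exactly $n$ by re-embedding one bridge, chosen in advance (Theorem \ref{thm:main}). The homotopy class of the link can be preserved, except possibly when $b=1$ and $M$ is the double of a handlebody along $\Sigma$. For $n=1$ we decide exactly when a strongly keen example exists (Theorem \ref{thm:keen}). Here, in contrast with \cite{IJK}, the manifold matters. For instance, in a rational homology sphere no knot with $b\leq 2$ is such an example.

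Several of our tools come from earlier work. Regluing by a braid in order to keep the manifold fixed is the method of \cite{IS}, which builds on \cite{MMS}. Forcing a geodesic through chosen curves by means of large subsurface projections \cite{MM2} is the method of \cite{IJK}. Compressing along a pair of disjoint disks in order to study distance one appears in \cite{E} and \cite{IJK}. The difficulty in combining these ideas is that the constructions of exact distance reglue by maps which change the manifold. We show that the curves they require can be found for any Heegaard splitting, and that for $n\geq 2$ all the regluing can be done by pushing a single marked point.

We work with links in closed manifolds until the last section, where we treat tangles in manifolds with boundary.

\section{Bridge Surfaces and meridians}\label{sec:meridians}

\begin{defin}
Let $\Sigma$ be a genus $g$ Heegaard surface dividing a closed orientable 3-manifold $M$ into handlebodies $V$ and $W$. A link $L$ transverse to $\Sigma$ is \emph{$b$-bridge} with respect to $\Sigma$ if each of $L\cap V$ and $L\cap W$ consists of $b$ arcs, the \emph{bridges}, which are simultaneously parallel to disjoint arcs in $\Sigma$, their \emph{shadows}. We write $S$ for the surface $\Sigma$ with the points of $P=L\cap\Sigma$ marked.
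\end{defin}

\begin{rmk}
Throughout, $b\geq 1$, and $b\geq 3$ if $g=0$. In the remaining cases with $g=0$ the curve graph defined below has no edges.
\end{rmk}

Marked points and boundary circles of a surface $F$ are both treated as punctures. A \emph{trivial disk} is a disk with at most one puncture. A simple closed loop is \emph{essential} if it bounds no trivial disk, and a \emph{curve} is an isotopy class of essential loops. Curves are always placed pairwise in minimal position. They are \emph{disjoint} if their intersection number $i(\cdot,\cdot)$ is zero, so every curve is disjoint from itself. The \emph{curve graph} has the curves as vertices, with edges joining distinct disjoint curves. We write $T_x$ for the Dehn twist about $x$, and $\PMod(F)$ for the group of mapping classes fixing each puncture.

\begin{defin}
A \emph{meridian} of $V$ is a curve in $S$ that bounds a disk in $V-L$. Let $\D_V$ and $\D_W$ be the sets of meridians of $V$ and $W$. The \emph{distance} $dist(\Sigma,L)$ is the least length of a path from $\D_V$ to $\D_W$ in the curve graph of $S$. The bridge surface is \emph{strongly keen} if there is only one such path of least length \cite{IJK}. We write $\K_V$ and $\K_W$ for the sets of curves in the \emph{unmarked} surface $\Sigma$ that bound disks in $V$ and in $W$.
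\end{defin}

A sphere in $V$ meets each bridge an even number of times. Hence:
\begin{equation}\tag{$*$}
\text{no loop around a single marked point bounds a disk in $V-L$.}
\end{equation}

\begin{defin}
A \emph{bridge meridian} is a meridian that bounds a twice-marked disk in $S$. If $a$ is a nonseparating meridian, a \emph{double} of $a$ is the boundary of an unmarked one-holed torus containing $a$. A double is again a meridian, as it bounds a band sum of two copies of a disk bounded by $a$.

Let $a\in\D_V$ be a bridge meridian or be nonseparating. Cut $V$ along a disk in $V-L$ bounded by $a$, and in the first case discard the ball containing the bridge. Call the result $V_a$, its marked boundary $S_a$, and its set of meridians $\D_a$. The one or two copies of the disk in $S_a$ are the \emph{scars}. They are not regarded as punctures. We use the same notation for meridians of $W$.
\end{defin}

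\begin{lemma}\label{lem:wave}
Let $a$ be as above, and let $y\in\D_V$ be neither $a$ nor a double of $a$. Then one of the following holds.
\begin{enumerate}
\item $y$ is disjoint from $a$ and belongs to $\D_a$. In this case we put $w=\bar w=y$.
\item $y$ contains an arc $w\subset S_a$ that meets $a$ only in its endpoints, and the union $\bar w$ of $w$ with an arc in one scar belongs to $\D_a$.
\end{enumerate}
In either case we call $w$ a \emph{wave} of $y$.
\end{lemma}

\begin{proof}
Choose disks bounded by $a$ and $y$ that meet only in arcs. Suppose $y$ is disjoint from $a$. Then $y$ bounds a disk in $V_a-L$. If $y$ is inessential in $S_a$, then by $(*)$ it bounds an unmarked disk there. According as this disk contains zero, one or two scars, $y$ is inessential in $S$, equal to $a$, or a double of $a$. So (1) holds.

Otherwise an outermost arc in the disk bounded by $y$ cuts off an arc $w\subset y$ with both ends on the same side of $a$. If $w$ lay in a twice-marked disk bounded by $a$, it would separate the two marked points, contradicting $(*)$. So $w\subset S_a$, and $\bar w$ bounds a disk in $V_a-L$. Suppose $\bar w$ is inessential in $S_a$. By $(*)$ it bounds an unmarked disk, and by minimal position this disk contains the other scar. Every arc of $y-a$ that starts on this other scar then ends on the scar meeting $w$, and so do both ends of $w$. This is impossible, since $y$ has the same number of endpoints on the two scars.
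\end{proof}

We next show how to move a curve away from all meridians. Let $F$ be a connected orientable surface of finite type, other than a sphere with at most three punctures. We use the following standard facts about the space $\PML(F)$ of projective measured laminations \cite{FLP,FM,Th}. On the closed torus, ``pseudo-Anosov'' means Anosov.

\medskip

\noindent\textbf{Fact 1:} $\PML(F)$ is compact, curves are dense in it, and the intersection number is continuous on measured laminations. If $f$ is pseudo-Anosov with attracting lamination $\lambda$, then $f^k(\mu)\to\lambda$ for every $\mu$ other than the repelling lamination. Moreover $\lambda$ is not a curve, and $i(\lambda,\mu)=0$ only if $\mu=\lambda$ in $\PML(F)$.

\medskip

\noindent\textbf{Fact 2:} If $x_1,\dots,x_r$ are distinct disjoint curves, each intersecting $\mu$, then $(T_{x_1}\cdots T_{x_r})^k(\mu)\to\sum_j i(\mu,x_j)\,x_j$ in $\PML(F)$.

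\medskip

\noindent\textbf{Fact 3:} If curves $x$ and $y$ fill $F$, then $T_xT_y^{-1}$ is pseudo-Anosov. If $h$ is pseudo-Anosov, then $x$ and $h^k(x)$ fill $F$ for large $k$.

\begin{defin}
Suppose $F$ lies in the boundary of an orientable 3-manifold $E$, and no loop around a puncture of $F$ bounds a disk in $E$. The set $\D$ of curves in $F$ that bound disks in $E$ is called a \emph{meridian set} on $F$. Its closure in $\PML(F)$ is denoted $\overline{\D}$. A curve $z$ is \emph{remote} from $\D$ if every curve disjoint from $z$, including $z$ itself, meets every element of $\D$ at least three times.
\end{defin}

By $(*)$, the sets $\D_V$ and $\D_a$ are meridian sets. The next lemma is a version of a theorem of Masur \cite{Ma}. The first part of the lemma after it is the limiting argument of Kobayashi and Hempel \cite{He}.

\begin{lemma}\label{lem:nowhere}
If $\D$ is a meridian set on $F$, then $\overline{\D}$ is nowhere dense in $\PML(F)$.
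\end{lemma}

\begin{proof}
Let $a\in\D$, and extend $a$ to a maximal collection $Q$ of disjoint elements of $\D$. Any $y\in\D-Q$ intersects $Q$. An outermost arc argument gives an arc $w\subset y$ with interior disjoint from $Q$ and both ends on the same side of some $m\in Q$. Surgery on $m$ along $w$ gives two loops $m'$ and $m''$ that bound disks in $E$. They are not contractible in $F$, by minimal position, and they are not peripheral, by hypothesis. By maximality they belong to $Q$. So $w$ separates $m'$ from $m''$ in a pair of pants bounded by $m$, $m'$ and $m''$, and therefore
$$i(y,m)\geq i(y,m')+i(y,m'').$$
Elements of $Q$ also satisfy such an inequality, with all terms zero. Hence every point of $\overline{\D}$ satisfies one of these finitely many inequalities.

By Dehn--Thurston coordinates, some multicurve $\mu$ meets each curve of $Q$ exactly twice. It satisfies none of the inequalities, so $\mu\notin\overline{\D}$. The twist $T_a$ extends over $E$, so it preserves $\overline{\D}$. Thus the points $T_a^k(\mu)$ lie outside $\overline{\D}$, and they converge to $a$. As $a$ was arbitrary, the complement of $\overline{\D}$ is dense.
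\end{proof}

\begin{lemma}\label{lem:remote}
Let $\D$ and $\D'$ be meridian sets on $F$.
\begin{enumerate}
\item If $f$ is pseudo-Anosov with attracting lamination $\lambda\notin\overline{\D}$, and $z$ is any curve, then $f^k(z)$ is remote from $\D$ for all large $k$.
\item If a normal subgroup of $\PMod(F)$ contains a pseudo-Anosov map, then it contains one whose attracting lamination lies outside $\overline{\D}\cup\overline{\D'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (1) fails, then for infinitely many $k$ there are curves $\ell_k$ and $y_k\in\D$ with $i(f^k(z),\ell_k)=0$ and $i(\ell_k,y_k)\leq 2$. Pass to a subsequence so that $\ell_k\to\mu$ and $y_k\to\nu$. Then $i(\lambda,\mu)=0$, so $\mu=\lambda$. Since $\lambda$ is not a curve, the lengths of the $\ell_k$ in a fixed metric tend to infinity. Hence $i(\lambda,\nu)=0$ and $\lambda=\nu\in\overline{\D}$, a contradiction.

For (2), Lemma \ref{lem:nowhere} gives a curve $x\notin\overline{\D}\cup\overline{\D'}$. If $f$ is pseudo-Anosov, the attracting lamination of $T_x^kfT_x^{-k}$ tends to $x$ by Fact 2.
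\end{proof}

The last lemma of this section is needed only when $b=1$. Its proof uses Whitehead's cut-vertex argument \cite{Wh}.

\begin{lemma}\label{lem:two}
Suppose $\K_V\neq\K_W$. On the unmarked surface $\Sigma$ the following hold.
\begin{enumerate}
\item If $g\geq 2$, some product of twists about curves of $\K_W$ is pseudo-Anosov with attracting lamination outside $\overline{\K_V}$.
\item Some product of twists about curves of $\K_V\cup\K_W$ is pseudo-Anosov with attracting lamination outside $\overline{\K_V}\cup\overline{\K_W}$.
\end{enumerate}
Here twists of both signs are allowed.
\end{lemma}

\begin{proof}
(1) A handlebody is determined by a cut system, that is, by $g$ disks cutting it into a ball. So there is a nonseparating curve $a\in\K_W-\K_V$. The elements of $\K_V$ disjoint from $a$ form a meridian set on $Y=\Sigma-a$. Apply a high power of a pseudo-Anosov map of $Y$, chosen by Lemma \ref{lem:remote}, to a double of $a$. We obtain a double $r\in\K_W$ of $a$ that is remote from this meridian set. Thus $R=a\cup r$ intersects every element of $\K_V$. Fix $y\in\K_W$ that intersects $a$. If the power is high enough, then $y$ and $r$ fill $\Sigma$, because their projections to $Y$ are far apart (see Section \ref{sec:push}). So $f_0=T_yT_r^{-1}$ is pseudo-Anosov.

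We claim that $R$, with any positive weights, lies outside $\overline{\K_V}$. Choose the boundary $Q$ of a cut system for $V$ so as to minimize $i(Q,R)$, and let $\Pi$ be the planar surface obtained by cutting $\Sigma$ along $Q$. Suppose $y_k\in\K_V$ converges to $R$. Every Hausdorff limit of the geodesics $y_k$ contains $R$. So for large $k$, each arc of $R\cap\Pi$ is parallel to an arc of $y_k\cap\Pi$. By an outermost arc argument, $y_k\cap\Pi$ also contains an essential arc $w$ with both ends on the same copy of some $m\in Q$. It follows that $w$ can be isotoped off $R$. Surgery on $m$ along $w$ gives $m',m''\in\K_V$ with $i(m',R)+i(m'',R)\leq i(m,R)$. One of them, say $m'$, separates the two copies of $m$ in $\Pi$, and so can replace $m$ in the cut system. Since $i(m'',R)>0$, this contradicts minimality and proves the claim.

By Fact 2, conjugating $f_0$ by a high power of $T_aT_r$ moves its attracting lamination close to $R$ with certain fixed positive weights. This proves (1).

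(2) If $g=1$, take $T_mT_{m'}^{-1}$, where $\K_V=\{m\}$ and $\K_W=\{m'\}$. If $g\geq 2$, let $f$ be given by (1), with attracting lamination $\lambda$. Let $f'$ be given by (1) with $V$ and $W$ exchanged. The repelling lamination of $f'$ lies in $\overline{\K_V}$, so it is not $\lambda$. Hence $(f')^k(\lambda)$ lies outside $\overline{\K_W}$ for large $k$. It also lies outside $\overline{\K_V}$, because $f'$ preserves that set. So $(f')^kf(f')^{-k}$ is as required.
\end{proof}

\section{The Point-Pushing Operator}\label{sec:push}

\begin{defin}
Let $p$ be a marked point of a surface $F$. The group $N_p(F)$ of \emph{pushes} of $p$ consists of the elements of $\PMod(F)$ that become trivial when $p$ is unmarked. Let $N^0_p(F)\subset N_p(F)$ be the subgroup generated by the twists about curves bounding a disk whose only punctures are $p$ and one other marked point. We abbreviate $N_p=N_p(S)$ and $N_p^0=N_p^0(S)$.
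\end{defin}

\begin{lemma}\label{lem:pA}
If $F$ has at least two marked points and is not a sphere with at most three punctures, then $N_p^0(F)$ is normal in $\PMod(F)$ and contains a pseudo-Anosov map.
\end{lemma}

\begin{proof}
The generating set is nonempty and invariant under conjugation. If $T_x$ is a generator and $h\in\PMod(F)$ is pseudo-Anosov, then $T_xT_{h^k(x)}^{-1}$ is pseudo-Anosov for large $k$, by Fact 3.
\end{proof}

\begin{rmk}\label{rmk:lift}
Suppose $F$ is obtained from $S$ by unmarking points other than $p$, or is the surface $S_a$, or is a component of $S-a$ for some curve $a$. A twice-marked disk in $F$ can be isotoped off the unmarked points and the scars. So each element of $N_p^0(F)$ is induced by an element of $N_p^0$, which in the last two cases fixes $a$.
\end{rmk}

\begin{defin}
Let $\varphi\in N_p$, and let $\varphi_t$ be an isotopy of $\Sigma$ from $\varphi$ to the identity that fixes $P-\{p\}$. Choose a collar $\Sigma\times[0,1]$ of $\Sigma$ in $W$ in which $L$ is vertical. The map $(x,t)\mapsto(\varphi_t(x),t)$ extends by the identity to a homeomorphism $\Phi$ of $W$. We set $L_\varphi=(L\cap V)\cup\Phi(L\cap W)$.
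\end{defin}

The link $L_\varphi$ lies in the same manifold $M$, is $b$-bridge with respect to $\Sigma$, and has as many components as $L$. It differs from $L$ only in the bridge of $W$ ending at $p$. Its meridian sets are $\D_V$ and $\varphi(\D_W)$. The same operation can of course be performed in $V$.

Recording the loop traced by $p$ identifies $N_p$ with the fundamental group of $\Sigma-(P-\{p\})$, by the Birman exact sequence \cite{FM}. With a suitable convention for multiplying loops, we obtain a homomorphism
$$\theta\colon N_p\to\pi_1(M,p).$$
It is trivial on $N_p^0$. If $\theta(\varphi)=1$, then $L_\varphi$ is homotopic to $L$.

We measure the effect of pushing by subsurface projections.

\begin{defin}
A curve $x$ in $S$ is \emph{admissible} if it is nonseparating or bounds a twice-marked disk. We denote by the corresponding capital letter $X$ the component of $S-x$ that is not a twice-marked disk. Every curve $y\neq x$ meets $X$ in a nonempty collection of essential arcs or in a curve. For $y,y'\neq x$, let $d_X(y,y')$ be the diameter of the set of components of $y\cap X$ and $y'\cap X$ in the arc-and-curve graph of $X$, whose edges are given by disjointness.
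\end{defin}

The function $d_X$ satisfies the triangle inequality, and $d_X(y,y')\leq 1$ if $y$ and $y'$ are disjoint. So if a path of length $m\geq1$ from $y$ to $y'$ avoids the vertex $x$, then $d_X(y,y')\leq m$. If $f$ fixes $x$ and is pseudo-Anosov on $X$, then $d_X(y,f^k(y'))\to\infty$, by \cite[Proposition 4.6]{MM1} and \cite[Lemma 2.2]{MM2}.

Fix $B\geq 2$ such that, for every admissible $x$, two vertices of the arc-and-curve graph of $X$ that meet at most twice are within distance $B$. This is possible because the graph is connected and there are finitely many such pairs up to homeomorphism. The following is an easy case of Behrstock's inequality \cite{Be}.

\begin{lemma}\label{lem:behr}
Let $x$ and $x'$ be distinct disjoint admissible curves, and let $y\neq x$. If $d_X(y,x')>B$, then $y\neq x'$ and $d_{X'}(y,x)\leq 2$.
\end{lemma}

\begin{proof}
Some component of $y\cap X$ meets $x'$ at least three times. Among its subarcs between consecutive intersection points, at least one lies in $X'$. This subarc is a component of $y\cap X'$ that misses $x$.
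\end{proof}

\begin{defin}
An admissible curve $x$ \emph{guards} a set of curves $\D$, with \emph{gate} $a$, if $a$ is the only element of $\D$ disjoint from $x$, if $a\neq x$, and if $d_X(y,a)\leq 2$ for all $y\in\D$.
\end{defin}

\begin{lemma}\label{lem:guard}
Let $\alpha$ be a bridge in $V$ with endpoints $p$ and $q$. Let $F$ be $S$ with $p$ and $q$ unmarked, and let $\E$ be the meridian set on $F$ obtained by erasing $\alpha$ from $L\cap V$. Suppose $x$ is admissible, $p,q\in X$, and $x$ is essential in $F$ and remote from $\E$. Then $x$ guards $\psi(\D_V)$ for some $\psi\in N_p$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a shadow of $\alpha$. Any arc from $p$ to $q$ can be shrunk to a short radial arc at $q$ by sliding $p$ along it. Hence $N_p$ acts transitively on such arcs, and some $\psi\in N_p$ carries $\sigma$ into $X$. The curves $x$ and $\psi^{-1}(x)$ are isotopic in $F$. Replacing the first by the second, we may assume that $\sigma\subset X$, and we must show that $x$ guards $\D_V$.

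Let $a$ be the bridge meridian surrounding $\sigma$. It is disjoint from $x$, and $a\neq x$ because $x$ is essential in $F$. We have $S_a=F$ and $\D_a\subset\E$. Any other $y\in\D_V$ has a wave $w$, by Lemma \ref{lem:wave}. Since $x$ is remote from $\E$, the wave meets $x$ at least three times. Thus $y$ is not disjoint from $x$, and $w$ contains a component of $y\cap X$ that misses $a$. So $d_X(y,a)\leq 2$.
\end{proof}

\section{Main Theorem}

We first give a criterion for a path to be the only shortest path between two sets of curves. Compare \cite[Section 3]{IJK}.

\begin{prop}\label{prop:chain}
Let $n\geq 2$, and let $x_0,\dots,x_n$ be a path in the curve graph of $S$ with $x_1,\dots,x_{n-1}$ admissible. Suppose that $x_1$ guards $\D$ with gate $x_0$, that $x_{n-1}$ guards $\D'$ with gate $x_n$, and that
$$d_{X_i}(x_{i-1},x_{i+1})\geq B+n+3\qquad\text{for } 1\leq i\leq n-1.$$
Then $x_0,\dots,x_n$ is the only path of length at most $n$ from $\D$ to $\D'$.
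\end{prop}

\begin{proof}
Put $A_0=\D$, $A_n=\D'$, and $A_j=\{x_j\}$ for $0<j<n$. We claim that if $j<i<n$ and $y\in A_j$, then
$$y\neq x_i\qquad\text{and}\qquad d_{X_i}(y,x_{i-1})\leq 2.$$
For $i=j+1$ this follows from the definition of a guard when $j=0$, and is clear otherwise. If it holds for some $i\leq n-2$, then $d_{X_i}(y,x_{i+1})>B$, so it holds for $i+1$ by Lemma \ref{lem:behr}. Symmetrically, if $0<i<k$ and $y'\in A_k$, then $y'\neq x_i$ and $d_{X_i}(y',x_{i+1})\leq 2$.

In particular, $x_1,\dots,x_{n-1}$ are distinct and lie outside $\D\cup\D'$. Moreover, for $j<i<k$, $y\in A_j$ and $y'\in A_k$ we have $d_{X_i}(y,y')\geq B+n-1>n$. So every path of length at most $n$ from $A_j$ to $A_k$ passes through $x_i$.

A path of length at most $n$ from $\D$ to $\D'$ therefore has length $n$, and its interior vertices are $x_1,\dots,x_{n-1}$. Applying the same statement to its initial segments shows that they occur in this order. Its endpoints are then the two gates.
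\end{proof}

\begin{theorem}\label{thm:main}
Let $L\subset M$ be $b$-bridge with respect to a Heegaard surface $\Sigma$, let $p\in L\cap\Sigma$, and let $n\geq 2$. Then there is $\varphi\in N_p$ such that
$$dist(\Sigma,L_\varphi)=n$$
and $\Sigma$ is a strongly keen bridge surface for $L_\varphi$. Infinitely many pairwise non-homeomorphic triples $(M,\Sigma,L_\varphi)$ arise in this way. Unless $b=1$ and $\K_V=\K_W$, these links can be chosen homotopic to $L$.
\end{theorem}

\begin{proof}
Let the bridge at $p$ in $V$ end at $q$, and let the bridge at $p$ in $W$ end at $q'$. Possibly $q=q'$. Let $F$ and $\E$ be as in Lemma \ref{lem:guard}. Define $F'$ and $\E'$ in the same way using $W$, so that $F'$ is $S$ with $p$ and $q'$ unmarked. Call the case $b=1$, $\K_V=\K_W$ \emph{exceptional}.

\medskip

\noindent Claim: There are distinct disjoint admissible curves $u$ and $u'$ such that
\begin{enumerate}
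\item $p,q,q'\in U$ and $p,q'\in U'$;
\item $u$ is essential in $F$, and $u$ and $u'$ are essential in $F'$;
\item $u$ is remote from $\E$ in $F$, and $u$ and $u'$ are remote from $\E'$ in $F'$;
\item if $g\geq 1$ and we are not in the exceptional case, then $\pi_1(\Sigma-u)\to\pi_1(M)$ is onto.
\end{enumerate}

\noindent Proof: We first arrange everything but (3). If $g\geq 1$, let $u$ meet some curve of $\K_V$ exactly once. Then $\pi_1(\Sigma-u)$ maps onto $\pi_1(V)$, and hence onto $\pi_1(M)$. Let $u'$ cobound with $u$ an annulus whose only marked point is $p$. If $g=0$, there are at least six marked points. So we can let $u$ and $u'$ bound disjoint twice-marked disks, the first missing $p,q,q'$ and the second missing $p,q'$.

Conditions (1) and (2) are preserved by $\PMod(S)$. We now find $h\in\PMod(S)$ such that $h(u)$ and $h(u')$ satisfy (3) and (4).

Suppose $q\neq q'$. Then $b\geq 2$, the point $q'$ is marked in $F$, and the point $q$ is marked in $F'$. By Lemmas \ref{lem:pA} and \ref{lem:remote}, some element of $N_{q'}^0(F)$ makes $u$ remote from $\E$, and some element of $N_q^0(F')$ makes both $u$ and $u'$ remote from $\E'$. Lift these to $h_1\in N_{q'}^0$ and $h_2\in N_q^0$. Since $h_1$ acts trivially on $F'$ and $h_2$ acts trivially on $F$, the product $h=h_1h_2$ achieves (3).

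Suppose $q=q'$ and $b\geq 2$. Then $F=F'$ has at least two marked points. Let $r$ be one of them. The same lemmas give an element of $N_r^0(F)$ that makes $u$ and $u'$ remote from both $\E$ and $\E'$. Lift it to $h\in N_r^0$. In this case and the previous one $h$ is isotopic to the identity on $\Sigma$, so (4) persists.

Finally suppose $b=1$, so that $F=F'=\Sigma$. Lemma \ref{lem:remote}, applied to the whole mapping class group of $\Sigma$, gives a map achieving (3), and we let $h$ be any lift. If $\K_V\neq\K_W$, we use instead a high power of the map in Lemma \ref{lem:two}(2). That map is a product of twists about curves that are null-homotopic in $M$. Such twists do not change the homomorphism $\pi_1(\Sigma)\to\pi_1(M)$, so (4) persists. $\square$

\medskip

Let $u_1,\dots,u_{n-1}$ be the alternating sequence $u,u',u,\dots$. By Lemma \ref{lem:guard}, applied in $V$ and in $W$, there are $\psi,\psi'\in N_p$ such that $u_1$ guards $\psi(\D_V)$ and $u_{n-1}$ guards $\psi'(\D_W)$. Call the gates $u_0$ and $u_n$. Then $u_0,\dots,u_n$ is a path in the curve graph.

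Choose $e\in N_p$ as follows. If (4) applies, let $e$ push $p$ along a loop missing $u$, chosen so that $\theta(e)=\theta(\psi)\theta(\psi')^{-1}$. Otherwise let $e=1$. In both cases $e$ fixes $u$.

Fix $C\geq B+n+3$. For $1\leq i\leq n-1$ the surface $U_i$ contains $p$ and $q'$. By Lemma \ref{lem:pA} and Remark \ref{rmk:lift}, some element of $N_p^0$ fixes $u_i$ and is pseudo-Anosov on $U_i$. Taking high powers, we find $f_1\in eN_p^0$ and $f_2,\dots,f_{n-1}\in N_p^0$ with
$$f_i(u_i)=u_i\qquad\text{and}\qquad d_{U_i}(u_{i-1},f_i(u_{i+1}))\geq C.$$
Put $h_0=1$ and $h_i=f_1f_2\cdots f_i$. Put $x_0=u_0$, and $x_i=h_{i-1}(u_i)$ for $1\leq i\leq n$. For $1\leq i\leq n-1$ we have
$$(x_{i-1},x_i,x_{i+1})=h_{i-1}\bigl(u_{i-1},u_i,f_i(u_{i+1})\bigr).$$
So $x_0,\dots,x_n$ is a path, and $d_{X_i}(x_{i-1},x_{i+1})\geq C$. The curve $x_1$ guards $\psi(\D_V)$ with gate $x_0$. The curve $x_{n-1}=h_{n-1}(u_{n-1})$ guards $h_{n-1}\psi'(\D_W)$ with gate $x_n$.

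Let $\varphi=\psi^{-1}h_{n-1}\psi'\in N_p$. By Proposition \ref{prop:chain}, the image of $x_0,\dots,x_n$ under $\psi^{-1}$ is the only path of length at most $n$ from $\D_V$ to $\varphi(\D_W)$. Thus $L_\varphi$ has distance $n$ and is strongly keen.

Since the geodesic is unique, $\min_i d_{X_i}(x_{i-1},x_{i+1})$ is an invariant of the triple $(M,\Sigma,L_\varphi)$. It is at least $C$, and $C$ is arbitrary, so we obtain infinitely many triples. Finally, $\theta(\varphi)=\theta(\psi)^{-1}\theta(e)\theta(\psi')$. This is trivial when (4) applies, and also when $g=0$, since then $M=S^3$.
\end{proof}

Adding a 1-bridge unknot to a link, and choosing $p$ on it, gives the following.

\begin{cor}
Let $L$ be $b$-bridge with respect to $\Sigma$, and let $n\geq 2$. There is a null-homotopic knot $K\subset M-L$, null-homotopy being taken in $M$, such that $\Sigma$ is a strongly keen $(b+1)$-bridge surface of distance exactly $n$ for $L\cup K$.
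\end{cor}

\section{Bridge Surfaces of distance one}

A bridge surface of distance one is strongly keen exactly when there is only one disjoint pair in $\D_V\times\D_W$. We will construct such surfaces from the following configurations.

\begin{defin}
Let $a\in\D_V$ and $a'\in\D_W$ be distinct and disjoint. The pair has
\begin{itemize}
\item \emph{type I} if both curves are bridge meridians and $(g,b)\neq(0,3)$;
\item \emph{type II} if both are nonseparating, $a\cup a'$ separates $\Sigma$, and $g\geq 2$;
\item \emph{type III} if $a$ is a bridge meridian, $a'$ is nonseparating, and $g\geq 2$.
\end{itemize}
\end{defin}

In type II, at least one component of $\Sigma-(a\cup a')$ has positive genus. We fix one and call it $\Sigma_1$.

\begin{prop}\label{prop:one}
Let $(a,a')$ have type I, II or III. Suppose that $a'$ is essential in $S_a$ and remote from $\D_a$, and that $a$ is essential in $S_{a'}$ and remote from $\D_{a'}$. Then $dist(\Sigma,L)=1$. In types I and II the bridge surface is strongly keen.
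\end{prop}

\begin{proof}
Let $y\in\D_V$ and $y'\in\D_W$ be disjoint. If they are equal, use parallel copies. Waves of elements of $\D_V$ are taken with respect to $a$, and waves of elements of $\D_W$ with respect to $a'$. By remoteness, a wave of the first kind meets $a'$ at least three times, and a wave of the second kind meets $a$ at least three times.

\medskip

\noindent Claim: The curve $y$ is $a$ or a double of $a$.

\noindent Proof: Suppose not. Then $y$ has a wave $w$, so $y$ intersects $a'$ and $y'\neq a'$.

Suppose $y'$ is a double of $a'$, bounding the unmarked one-holed torus $H$. Then $g\geq 2$. Since $y$ intersects $a'$ and misses $y'$, it is a nonseparating curve in $H$. So $y'$ is also a double of $y$, and $y'\in\D_V$. Being disjoint from $a'$, it has no wave with respect to $a$. It is not $a$, since it is separating and essential in $\Sigma$. Thus it is a double of $a$. Only one side of $y'$ is unmarked, so $H$ contains both $a$ and $a'$. This is impossible for distinct disjoint nonseparating curves.

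Therefore $y'$ has a wave $w'$. Let $w''$ be the subarc of $w'$ from its first to its last intersection with $a$. If $w'$ is closed, let $w''=w'$. Let $Z$ be a thin regular neighborhood in $S_a$ of the union of the scars and $w''\cap S_a$. Then $Z$ misses $a'$. The interior of $w$ misses $a$ and $w''$, so $\bar w$ meets $\partial Z$ at most twice. Since $a'$ is remote from $\D_a$, every component of $\partial Z$ bounds a trivial disk in $S_a$.

None of these disks contains the essential curve $a'$. Applying this to the boundary of the component of $S_a-Z$ that contains $a'$, we see that each scar lies in a trivial disk $\Delta$ that misses $a'$ and has $\partial\Delta\subset\partial Z$. In type II, choose the scar adjacent to $\Sigma_1$.

Now regard $\ell=\partial\Delta$ as a loop in $S_{a'}$. It is disjoint from $a$. It misses $w''$, and meets each of the two end arcs of $w'-w''$ at most once. So it meets $\bar w'\in\D_{a'}$ at most twice. We obtain a contradiction to the remoteness of $a$ once we know that $\ell$ is essential in $S_{a'}$.

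In types I and III, one side of $\ell$ is a disk with two or three marked points. The other side is not a trivial disk, because $S_{a'}$ is not a sphere with at most four marked points. In type II, one side of $\ell$ contains the essential curve $a$, and the other side has the same positive genus as $\Sigma_1$. So $\ell$ is essential in all cases. $\square$

\medskip

In type III the claim gives $y=a$. If $a$ belonged to $\D_W$, it would belong to $\D_{a'}$, contradicting remoteness. So the distance is one.

In types I and II the hypotheses are symmetric, so $y'$ is $a'$ or a double of $a'$. In type I there are no doubles, and $(y,y')=(a,a')$.

In type II, suppose $y$ bounds an unmarked one-holed torus $H\supset a$. A loop in $H$ that crosses $a$ once must cross $a'$ an odd number of times, so $a'$ cannot be isotoped off $H$. If $y'=a'$, it follows that $a'\subset H$. If $y'$ bounds an unmarked one-holed torus containing $a'$, it follows that this torus is isotopic to $H$, since the two tori overlap essentially and have disjoint boundaries. In both cases $H$ contains $a$ and $a'$, which is impossible. So $y=a$, and symmetrically $y'=a'$.
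\end{proof}

The two remoteness hypotheses can be arranged independently of each other.

\begin{lemma}\label{lem:adjust}
Let $(a,a')$ have type I, II or III. If $a'$ is essential in $S_a$, and $S_a$ has marked points, then we can re-embed one bridge of $L\cap V$ so that $a$ is still a meridian and $a'$ is remote from $\D_a$. The same holds with the roles of $(V,a)$ and $(W,a')$ exchanged.
\end{lemma}

\begin{proof}
The surface $S_a$ has at least two marked points. Let $r$ be one. By Lemmas \ref{lem:pA} and \ref{lem:remote}, there is $f\in N_r^0(S_a)$ with $f(a')$ remote from $\D_a$. Lift $f^{-1}$ to an element of $N_r^0$ that fixes $a$, and use it to push $L\cap V$. This replaces $\D_a$ by $f^{-1}(\D_a)$.
\end{proof}

We will also use the following result of Ido, Jang and Kobayashi \cite[Theorem 1.4]{IJK}. A link in $S^3$ has a 3-bridge sphere of distance one if and only if it is the unknot, a nonsplit 2-bridge link, or a connected sum of two such links. No such sphere is strongly keen.

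\begin{theorem}\label{thm:keen}
Let $\Sigma$ be a genus $g$ Heegaard surface of $M$, and let $1\leq c\leq b$, with $b\geq 3$ if $g=0$. Then $\Sigma$ is a strongly keen $b$-bridge surface of distance one for some $c$-component link if and only if one of the following holds.
\begin{enumerate}
\item Either $c\geq 2$ or $b\geq 3$, and $(g,b)\neq(0,3)$.
\item We have $c=1$, $b\leq 2$ and $(g,b)\neq(1,2)$, and there are disjoint, possibly parallel, nonseparating loops in $\K_V$ and $\K_W$ whose union separates $\Sigma$.
\end{enumerate}
\end{theorem}

The last condition in (2) implies $H_2(M)\neq 0$, by the Mayer--Vietoris sequence. So it fails in every rational homology sphere.

\begin{proof}
To construct a link, we choose two pairings of $2b$ points of $\Sigma$ whose union forms $c$ cycles. We join the pairs by shadows, and push the shadows into $V$ and $W$ respectively.

In case (1) the pairings can be chosen so that some pair for $V$ is disjoint from some pair for $W$. Let $a$ and $a'$ bound disjoint disks around these two pairs. Choose the shadows for $V$ to miss $a$, and those for $W$ to miss $a'$. Then $(a,a')$ has type I, and we apply Lemma \ref{lem:adjust} on both sides and then Proposition \ref{prop:one}.

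In case (2), call the two given loops $a$ and $a'$. If $g\geq 2$, place all marked points and shadows in the component of $\Sigma-(a\cup a')$ other than $\Sigma_1$. Then $(a,a')$ has type II, $a'$ is essential in $S_a$, and $a$ is essential in $S_{a'}$. We conclude as before. If $(g,b)=(1,1)$, place one marked point in each annulus of $\Sigma-(a\cup a')$, and choose the shadow for $V$ to miss $a$ and the shadow for $W$ to miss $a'$. Now $S_a$ and $S_{a'}$ are twice-marked spheres, so there are no waves. The last paragraph of the proof of Proposition \ref{prop:one} then shows that $(a,a')$ is the only disjoint pair.

Conversely, suppose that the distance is one and that $(a,a')$ is the only disjoint pair. By the result quoted above, $(g,b)\neq(0,3)$. So we may assume $c=1$ and $b\leq 2$, and then $g\geq 1$.

Suppose $a$ is separating. A disk in $V-L$ bounded by $a$ cuts $V$ into two handlebodies containing boundary-parallel arcs. If the one not meeting $a'$ had positive genus or contained two arcs, it would contain a second meridian disjoint from $a'$. So $a$ is a bridge meridian. Suppose instead that $a$ is nonseparating. If some loop crossed $a$ once and missed $a'$, a double of $a$ would be disjoint from $a'$. So there is no such loop, which means that $a'$ is nonseparating and $a\cup a'$ separates $\Sigma$. The same statements hold with $a$ and $a'$ exchanged.

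Two distinct disjoint bridge meridians would give a bridge in $V$ and a bridge in $W$ with no common endpoint. This is impossible for a knot with $b\leq 2$. Hence $a$ and $a'$ are nonseparating and their union separates $\Sigma$.

It remains to exclude $(g,b)=(1,2)$. In that case $a\cup a'$ cuts $\Sigma$ into two annuli, each containing a marked point. The surfaces $S_a$ and $S_{a'}$ are four-marked spheres, and $\D_a$ and $\D_{a'}$ are nonempty. If one annulus has only one marked point, then $a'$ bounds a trivial disk in $S_a$. Isotoping an element of $\D_a$ off this disk and the scars gives a second meridian of $V$ disjoint from $a'$.

Otherwise each annulus has a core separating its two marked points. These two cores cut $\Sigma$ into annuli $A\supset a$ and $A'\supset a'$. In $S_a$ the annulus $A$ becomes two trivial disks, so an element of $\D_a$ can be isotoped into $A'$. Likewise an element of $\D_{a'}$ can be isotoped into $A$. These two curves form a second disjoint pair, a contradiction.
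\end{proof}

\section{Bridge Surfaces of every distance}

\begin{theorem}\label{thm:all}
Let $\Sigma$ be a genus $g$ Heegaard surface of a closed orientable 3-manifold $M$. Let $1\leq c\leq b$ and $n\geq 0$, with $b\geq 3$ if $g=0$. There is a $c$-component link $L\subset M$ that is $b$-bridge with respect to $\Sigma$ and has $dist(\Sigma,L)=n$ if and only if neither of the following holds:
\begin{enumerate}
\item $(g,c,n)=(0,1,0)$;
\item $(g,b,n)=(1,1,1)$ and $M\not\cong S^1\times S^2$.
\end{enumerate}
If $n\geq 2$, the bridge surface can be taken to be strongly keen.
\end{theorem}

\begin{proof}
Draw $c$ disjoint circles in a disk in $\Sigma$, and divide them into $2b$ arcs, with a positive even number on each circle. Pushing the arcs alternately into $V$ and $W$ gives a $c$-component $b$-bridge link. For $n\geq 2$, apply Theorem \ref{thm:main} to this link.

Let $n=0$. If $g\geq 1$, the boundary of the disk is a meridian on both sides. If $g=0$ and $c\geq 2$, we can find such a curve around an innermost circle. If $g=0$, a common meridian gives a sphere that misses $L$ and has points of $L$ on both sides, so $c=1$ is impossible.

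Let $n=1$. The cases not covered by Theorem \ref{thm:keen}(1) are the following.

\smallskip

\emph{Case $(g,b)=(0,3)$.} By the result quoted before Theorem \ref{thm:keen}, we may take the unknot, the Hopf link, or the connected sum of two Hopf links, according as $c=1$, $2$ or $3$.

\smallskip

\emph{Case $g\geq 2$, $c=1$, $b=2$.} Choose a nonseparating $a'\in\K_W$, and take the link above in a disk missing $a'$. Together with a bridge meridian $a$ of $V$ in that disk, $a'$ forms a pair of type III. Apply Lemma \ref{lem:adjust} on both sides, and then Proposition \ref{prop:one}.

\smallskip

\emph{Case $g\geq 2$, $b=1$.} If $\K_V=\K_W$, apply Theorem \ref{thm:keen}(2) with parallel loops. Otherwise, Lemmas \ref{lem:two}(1) and \ref{lem:remote}(1) give a nonseparating $a'\in\K_W$ that is remote from $\K_V$ in $\Sigma$. Choose $L$ and $a$ as in the previous case. Here $S_a=\Sigma$ and $\D_a=\K_V$, so $a'$ is already remote from $\D_a$. Apply Lemma \ref{lem:adjust} in $W$, and then Proposition \ref{prop:one}.

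\smallskip

\emph{Case $(g,b,c)=(1,2,1)$.} Let $K\subset\Sigma$ be a longitude of $V$ if $M\not\cong S^3$, and the $(3,4)$ torus knot if $M\cong S^3$. Divide $K$ into four arcs and push them alternately into $V$ and $W$. Three consecutive arcs, the middle one a shadow for $V$, lie in a disk of $\Sigma$. A curve of $\K_W$ isotoped off this disk is a meridian of $W$, and it is disjoint from the bridge meridian around the middle arc. So the distance is at most one.

Suppose $y$ is a common meridian, so that $y$ lies on a sphere missing $K$. If $y$ is essential in $\Sigma$, this sphere is nonseparating, which is impossible since $K$ generates $H_1(M)$. Otherwise the sphere bounds a ball in which $K$ is 2-bridge. If $M\not\cong S^3$, this contradicts the fact that $K$ is nonzero in $H_1(M)$. If $M\cong S^3$, it contradicts the fact that $K$ has bridge number three \cite{Sch}. So the distance is one.

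\smallskip

\emph{Case $(g,b)=(1,1)$.} This case is due to Saito \cite{Sa}, and we include the short argument. If $M\cong S^1\times S^2$, Theorem \ref{thm:keen}(2) applies. Conversely, suppose the distance is one, and let $y\in\D_V$ and $y'\in\D_W$ be disjoint. They are not both separating, since disjoint separating curves in a twice-marked torus coincide. If exactly one were separating, it would be a double of the other, and the distance would be zero. So both are nonseparating. They are then parallel in $\Sigma$, and $M\cong S^1\times S^2$.
\end{proof}

We end with manifolds with boundary.

\begin{defin}
Let $\Sigma$ divide a compact orientable 3-manifold $M$ into compression bodies $V$ and $W$ with $\partial_+V=\partial_+W=\Sigma$. We call $\Sigma$ a \emph{bridge surface} for a properly embedded 1-manifold $T$ if $T$ meets each of $V$ and $W$ in a union of bridges and vertical arcs. Meridians, distance and strong keenness are defined as before.
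\end{defin}

\begin{theorem}\label{thm:tangle}
Let $\Sigma$ be a genus $g$ bridge surface for $(M,T)$ with $|T\cap\Sigma|=2b$, where $b\geq 3$ if $g=0$. Assume that no sphere component of $\partial M$ meets $T$ exactly once, and that some $p\in T\cap\Sigma$ is an endpoint of a bridge on each side. Then for every $n\geq 2$ we can re-embed the bridge at $p$ in $W$ so that $\Sigma$ becomes strongly keen of distance exactly $n$.
\end{theorem}

\begin{proof}
A sphere in $V$ separates, and its side away from $\Sigma$ meets $\partial M$ only in spheres. If it met $T$ exactly once, then exactly one vertical arc would end on these boundary spheres, contrary to hypothesis. So $(*)$ holds in $V$ and in $W$, and it continues to hold after a bridge is erased.

Apart from the assertion about homotopy, the proof of Theorem \ref{thm:main} uses only $(*)$ and the two bridges at $p$. Indeed, Lemma \ref{lem:wave} is applied only to the meridians surrounding the shadows of these bridges, and Lemma \ref{lem:remote} holds for arbitrary meridian sets, including empty ones. So that proof applies, with condition (4) of its claim omitted and with $e=1$.
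\end{proof}

\begin{cor}
Let $\Sigma$ be a genus $g$ Heegaard surface of a compact orientable 3-manifold $M$, and mark an even number of points on each component of $\partial M$. Suppose $2b$ exceeds the number of marked points on either side of $\Sigma$, and $b\geq 3$ if $g=0$. Then for every $n\geq 2$ there is a tangle $T\subset M$ whose endpoints are the marked points, such that $|T\cap\Sigma|=2b$ and $\Sigma$ is a strongly keen bridge surface for $(M,T)$ of distance exactly $n$.
\end{cor}

\begin{proof}
Choose $2b$ points on $\Sigma$, one of them called $p$. On each side, join the marked points of $\partial M$ by vertical arcs to chosen points other than $p$, and join the remaining chosen points in pairs by bridges. Now apply Theorem \ref{thm:tangle}.
\end{proof}

\begin{rmk}
Our methods leave two questions open. We do not know whether the homotopy class can always be preserved in Theorem \ref{thm:main} when $b=1$ and $\K_V=\K_W$. We also do not determine which distances occur for tangles when $n\leq 1$, or when no marked point is an endpoint of bridges on both sides.
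\end{rmk}

\end{document}
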